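\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and definitions}
\numberwithin{equation}{section}

\begin{document}

\title[Bott vanishing, projective spaces and hyperquadrics]
{Bott vanishing and characterizations of projective spaces and hyperquadrics}
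\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A polarized manifold can sometimes be recognized from a short list of
cohomology groups. In this paper we recognize projective spaces and
hyperquadrics from the first two twists of their sheaves of differential forms
(Theorem~\ref{main}), and we apply this to Bott vanishing on Fano manifolds
(Theorem~\ref{bott}).

The classical characterizations ask for positivity. Kobayashi and Ochiai
\cite{KO73} used the anticanonical bundle, Mori \cite{Mor79} the tangent bundle,
and Wahl \cite{Wah83} its invertible subsheaves. Araujo, Druel and Kov\'acs
proved the following conjecture of Beauville.

\begin{thm*}[\cite{ADK08}]
Let $\sL$ be an ample line bundle on a complex projective manifold $X$ of
dimension $n$. If $\wedge^pT_X\otimes\sL^{-p}$ has a non-zero section for some
$p\geq1$, then $(X,\sL)$ is $(\bP^n,\sO(1))$ or $(Q_n,\sO(1))$.
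\end{thm*}

For extensions to other tensors and to ample vector bundles see
\cite{DP13,Gho26,GK26}.

In that theorem the hypothesis is that a certain group is non-zero. We are
interested in the opposite kind of hypothesis. A projective manifold satisfies
\emph{Bott vanishing} if $H^q(X,\Omega_X^p\otimes\sL)=0$ for all $q>0$, all $p$,
and all ample $\sL$. This holds on $\bP^n$ \cite{Bot57} and on toric manifolds.
By Kawakami and Totaro \cite{KT25}, it also holds on any manifold of Picard number
one with an endomorphism of degree greater than one. One expects $\bP^n$ to be
the only Fano manifold of Picard number one that satisfies Bott vanishing. Flag
varieties were studied from this point of view in \cite{BTLM97}, Fano threefolds
in \cite{Tot24}, and the known Fano fourfolds of Picard number one in
\cite{Wan26}.

To measure the distance from Bott's formula in the first two twists, set
\begin{equation}\label{defect}
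 b(X,\sL)=\sum_{k=1}^{2}\ \sum_{\substack{p,q\\ q>0\text{ or }p\geq k}}
 h^q(X,\Omega_X^p\otimes\sL^k).
\end{equation}
The only groups left out are $H^0(X,\sL)$, $H^0(X,\sL^2)$ and
$H^0(X,\Omega^1_X\otimes\sL^2)$, which are the ones that do not vanish on $\bP^n$.

\begin{thm}\label{main}
Let $X$ be a complex projective manifold of dimension $n$, and let $\sL$ be an
ample and globally generated line bundle such that $\omega_X\simeq\sL^{-r}$ for
some $r\in\bZ$. Then $b(X,\sL)=0$ if and only if $(X,\sL)\simeq(\bP^n,\sO(1))$,
and $b(X,\sL)=1$ if and only if $(X,\sL)\simeq(Q_n,\sO(1))$.
\end{thm}

Here $X$ is not assumed to be Fano. When it is, larger values of $b(X,\sL)$
still control the coindex $n+1-r$.

\begin{thm}\label{coindex}
Let $X$ be a Fano manifold of dimension $n$, and let $\sL$ be an ample line
bundle with $\omega_X\simeq\sL^{-r}$. Then
\[
 (n+1-r)\,h^0(X,\sL)\leq 10\,n\,b(X,\sL).
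\]
In particular, if $\sL$ is globally generated, then $n+1-r\leq10\,b(X,\sL)$,
whatever the dimension.
\end{thm}

Both statements come from two linear relations among the numbers
$\chi(X,\Omega^p_X\otimes\sL^k)$, $k=1,2$. They are twisted versions of the
formula of Libgober and Wood \cite{LW90} for $c_1c_{n-1}$.

Bott vanishing takes care of the terms of \eqref{defect} with $q>0$. We control
the terms with $q=0$ by restricting forms to lines. Suppose that $X\subset\bP^N$
is covered by lines, and let $\cC_x\subset\bP(T_xX^*)$ be the variety of lines
through a general point $x$. We say that an alternating form $\beta$ on $T_xX$
\emph{annihilates the tangent lines to $\cC_x$} if $\beta(v,w,\dots)=0$ whenever
$v$ and $w$ span such a tangent line.

\begin{thm}\label{bott}
Let $X\subset\bP^N$ be a projective manifold of dimension $n$ and Picard number
one that is covered by lines. Suppose that, for general $x\in X$, the variety
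$\cC_x$ is irreducible and no non-zero $3$-form annihilates its tangent lines. If
\[
 H^q(X,\Omega_X^p(k))=0\quad\text{for all }q>0,\ p\geq0\text{ and }k=1,2,
\]
then $X$ is a linear space.

For irreducible $\cC_x$, the condition on $3$-forms holds in each of the following
cases:
\begin{enumerate}
\item $\dim\Sec(\cC_x)\leq2\dim\cC_x$;
\item the second osculating space to $\cC_x$ at a general point has codimension
at most one in $\bP(T_xX^*)$;
\item the index of $X$ is at least $n/2+1$.
\end{enumerate}
\end{thm}

In cases (1) and (2) the index may be small compared with $n$. For instance, (1)
holds for every irreducible Hermitian symmetric space of compact type in its minimal
embedding, and a Lagrangian Grassmannian has index about $\sqrt{2n}$.

Theorem~\ref{bott} is only a partial answer to the question about Bott
vanishing. We do not settle that question for manifolds that are not covered by
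lines, nor in general for those that carry twisted forms of degree at least
three with values in $\sO_X(2)$. Remark~\ref{limit} explains why the method stops
there.

Here is the plan of the paper. In Section~\ref{lines} we restrict twisted forms
to lines. In Section~\ref{tangent} we study the forms that annihilate the tangent
lines to a projective manifold, extending a result of Hwang and Mok. In
Section~\ref{RR} we derive the two relations from the Riemann--Roch theorem. The
three theorems are proved in Section~\ref{proofs}.

\begin{notation}
All varieties are complex, and $X$ has dimension $n\geq1$. We write $\rho(X)$
for its Picard number and $e(X)$ for its topological Euler characteristic. The
space of one-dimensional subspaces of a vector space $V$ is $\bP(V^*)$.
Contraction with a vector $v$ is denoted by $\iota_v$. We write
$Q_n\subset\bP^{n+1}$ for the smooth quadric, so that $Q_1$ is a conic.
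\end{notation}

\section{Twisted forms on manifolds covered by lines}\label{lines}

We recall what we need about varieties of minimal rational tangents, and refer to
\cite{Kol96} and \cite{Hwa01} for proofs.

Let $\sL$ be an ample line bundle on a projective manifold $X$ with $\rho(X)=1$.
Let $H$ be a covering family of rational curves of $\sL$-degree one, that is, an
irreducible component of the space of such curves whose members dominate $X$.
Then $X$ is Fano, $\Pic(X)=\bZ\sL$, and $\omega_X\simeq\sL^{-r}$ with $r\geq2$.
Put $d=r-2$.

For general $x\in X$, let $\cC_x\subset\bP(T_xX^*)$ be the closure of the set of
tangent directions at $x$ to members of $H$, and let $\widehat\cC_x\subset T_xX$
be its affine cone. The variety $\cC_x$ has pure dimension $d$. If $v$ is a general
point of a component of $\widehat\cC_x$ and $f\colon\bP^1\to X$ is the
corresponding curve, then
\begin{equation}\label{split}
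 f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus d}\oplus\sO^{\oplus n-1-d}.
\end{equation}
At $x$, the first summand is $\bC v$, and the sum of the positive summands is the
tangent space $T_v\widehat\cC_x$ \cite[Proposition 1.4]{Hwa01}.

If $\sL$ is very ample, the variety of all lines through a general point is smooth
of pure dimension $d$ \cite[Proposition 1.5]{Hwa01}. When it is irreducible, the
family $H$ is unique and this variety is $\cC_x$.

\begin{defn}
Let $\cC\subset\bP(V^*)$ be a reduced closed subscheme with affine cone
$\widehat\cC\subset V$. For $p\geq2$, let $\cA^p(\cC)$ be the space of all
$\beta\in\wedge^pV^*$ such that $\iota_w\iota_v\beta=0$ for every smooth point
$v\in\widehat\cC$ and every $w\in T_v\widehat\cC$.
\end{defn}

It is enough to check the condition at general points of the components.
Contraction with any vector maps $\cA^{p+1}(\cC)$ to $\cA^p(\cC)$. Therefore
\begin{equation}\label{up}
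 \cA^p(\cC)=0\quad\Longrightarrow\quad\cA^{p'}(\cC)=0\ \text{ for all }p'\geq p.
\end{equation}
We call $\cC$ \emph{non-degenerate} if $\widehat\cC$ spans $V$.

\begin{lemma}\label{restrict}
Let $X$, $\sL$ and $H$ be as above, and let $x\in X$ be general.
\begin{enumerate}
\item If $\cC_x$ is non-degenerate, then $H^0(X,\Omega_X^p\otimes\sL)=0$ for all
$p\geq1$.
\item For $p\geq2$, the value at $x$ of any section of $\Omega_X^p\otimes\sL^2$
lies in $\cA^p(\cC_x)\otimes\sL_x^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section $\sigma$ of $\Omega_X^p\otimes\sL^k$ gives a map
$\wedge^pf^*T_X\to\sO(k)$, which is zero on every summand of degree greater than
$k$. Decompose $\wedge^pf^*T_X$ using \eqref{split}.

The summands involving $\sO(2)$ have degree at least $2$. So if $k=1$, then
$\iota_v\sigma_x=0$ for all $v\in\widehat\cC_x$, and (1) follows. The summands
involving both $\sO(2)$ and a copy of $\sO(1)$ have degree at least $3$. So if
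$k=2$, then $\iota_w\iota_v\sigma_x=0$ for all $w\in T_v\widehat\cC_x$, which
is (2).
\end{proof}

The next result is due to Hwang and Mok \cite[\S1]{HM98}; see also
\cite[\S2]{Hwa01}.

\begin{thm}[\cite{HM98}]\label{HM}
Let $X$ and $H$ be as above, with $\cC_x$ irreducible. Let $D$ be the distribution
on a dense open subset of $X$ whose fiber $D_x$ is the span of $\widehat\cC_x$.
At a general point, the bracket $\wedge^2D_x\to T_xX/D_x$ vanishes on $v\wedge w$
for every smooth point $v\in\widehat\cC_x$ and every $w\in T_v\widehat\cC_x$. If
$D$ is integrable, then $D_x=T_xX$.
\end{thm}

\begin{cor}\label{degenerate}
Suppose that $\cC_x$ is irreducible and degenerate for general $x$. Then some
non-zero $2$-form on $D_x$ annihilates the tangent lines to $\cC_x$, and
$\cA^3(\cC_x)\neq0$.
\end{cor}

\begin{proof}
The bracket is non-zero by Theorem~\ref{HM}. Composing it with a suitable linear
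form gives the required $2$-form $\beta$ on $D_x$. Extend $\beta$ to $T_xX$, and
choose a non-zero linear form $\theta$ vanishing on $D_x$. Then
$\theta\wedge\beta\neq0$. For $v,w\in D_x$ we have
$\iota_w\iota_v(\theta\wedge\beta)=\beta(v,w)\,\theta$, so
$\theta\wedge\beta\in\cA^3(\cC_x)$.
\end{proof}

\section{Tangent lines to projective manifolds}\label{tangent}

In this section $\cC\subset\bP(V^*)$ is a smooth irreducible projective variety of
dimension $d$, and $C=\widehat\cC\setminus\{0\}$. For $v\in C$ we write $T_v$ for the
tangent space to $C$ at $v$. The \emph{second osculating space}
$T_v^{(2)}\subset V$ is the span of the first and second partial derivatives of a
local parametrization of $C$ at $v$. We denote the secant and tangent varieties of
$\cC$ by $\Sec(\cC)$ and $\Tan(\cC)$.

\begin{thm}[\cite{FH79}]\label{FH}
Either $\Tan(\cC)=\Sec(\cC)$, or $\dim\Tan(\cC)=2d$ and $\dim\Sec(\cC)=2d+1$.
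\end{thm}

\begin{lemma}\label{osculate}
If $\beta\in\cA^p(\cC)$, then $\iota_u\iota_v\beta=0$ for all $v\in C$ and
$u\in T_v^{(2)}$.
\end{lemma}

\begin{proof}
Let $v(t_0,\dots,t_d)$ be a local parametrization of $C$. Differentiating the
identity $\beta(v,\partial_iv,\dots)=0$ gives
\[
 \beta(\partial_jv,\partial_iv,\dots)+\beta(v,\partial_i\partial_jv,\dots)=0.
\]
The first term is skew in $(i,j)$ and the second is symmetric, so both vanish.
\end{proof}

Using Zak's theorem on tangencies, Hwang and Mok showed that $\cA^2(\cC)=0$ when
$\cC$ is non-degenerate and $\dim V\leq2d+1$ \cite[\S1]{HM98}. We show that it is
enough for the secant variety to have less than the expected dimension $2d+1$.

\begin{prop}\label{defective}
If $\cC$ is non-degenerate and $\dim\Sec(\cC)\leq2d$, then $\cA^2(\cC)=0$.
\end{prop}

\begin{proof}
Let $\beta\in\cA^2(\cC)$, and let $S\subset V$ be the cone over $\Sec(\cC)$. On
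the irreducible variety $C\times C$, consider the dominant map to $S$ and the
function given by
\[
 s(v_1,v_2)=v_1+v_2,\qquad F(v_1,v_2)=\beta(v_1,v_2).
\]
Since $C$ spans $V$, it suffices to prove that $F=0$.

The kernel of $ds$ consists of the vectors $(w,-w)$ with
$w\in T_{v_1}\cap T_{v_2}$. On such a vector, $dF$ takes the value
$\beta(w,v_2)-\beta(v_1,w)=0$. As we are in characteristic zero, $F$ is therefore
algebraic over the function field of $S$. Suppose that $F\neq0$. Clearing
denominators in its minimal polynomial, we get an identity
\begin{equation}\label{algebraic}
 \sum_{i=0}^m g_i(v_1+v_2)\,F(v_1,v_2)^i=0\quad\text{on }C\times C,
\end{equation}
where the $g_i$ are regular functions on $S$ and $g_0\neq0$.

By Theorem~\ref{FH}, $S$ is the union of the spaces $T_v$. Choose $v\in C$ and
$w\in T_v$ with $g_0(w)\neq0$, and choose an analytic arc $v(t)$ in $C$ with
$v(0)=v$ and $v'(0)=w$. Both $v'(0)$ and $v''(0)$ lie in $T^{(2)}_v$. Hence
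$\beta(v,v(t))=O(t^3)$ by Lemma~\ref{osculate}.

Now put $v_1=v(t)/t$ and $v_2=-v/t$. As $t\to0$, we have $v_1+v_2\to w$ and
$F(v_1,v_2)=\beta(v,v(t))/t^2\to0$. Then \eqref{algebraic} gives $g_0(w)=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{hyperplane}
Suppose that $T_v^{(2)}$ has codimension at most one in $V$ for general $v\in C$.
Then $\cA^3(\cC)=0$. If in addition $\cC$ is non-degenerate, then
$\dim\cA^2(\cC)\leq1$.
\end{lemma}

\begin{proof}
Let $\beta\in\cA^3(\cC)$. For general $v$, Lemma~\ref{osculate} gives
$\iota_v\beta\in\wedge^2(V/T_v^{(2)})^*=0$. So $\beta$ is a form on the quotient
of $V$ by the span of $C$. This span contains $T^{(2)}_v$, so the quotient has
dimension at most one, and $\beta=0$.

Assume now that $\cC$ is non-degenerate and that $\Lambda\subset\cA^2(\cC)$ is a
subspace of dimension two. For general $v$, the map
$\iota_v\colon\Lambda\to(V/T_v^{(2)})^*$ has a non-zero element $\beta_v$ in its
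kernel. Fix a general $v_1$. Since $C$ is irreducible and spans $V$, a general
$v_2$ satisfies $\iota_{v_2}\beta_{v_1}\neq0$. Thus $\beta_{v_1}$ and
$\beta_{v_2}$ form a basis of $\Lambda$. Both vanish on $(v_1,v_2)$. So every
element of $\Lambda$ vanishes on a dense subset of $C\times C$, and hence is zero.
This is absurd.
\end{proof}

\begin{cor}\label{half}
If $\cC$ is non-degenerate and $\dim V\leq2d+2$, then $\cA^3(\cC)=0$ and
$\dim\cA^2(\cC)\leq1$.
\end{cor}

\begin{proof}
If $\dim\Sec(\cC)\leq2d$, apply Proposition~\ref{defective} and \eqref{up}.
Otherwise the cone over $\Tan(\cC)$ has dimension $2d+1$ by Theorem~\ref{FH}. This
cone is the image of the tangent bundle of $C$ under the map $(v,w)\mapsto w$,
whose differential takes values in $T_v^{(2)}$. Hence
$\dim T_v^{(2)}\geq2d+1\geq\dim V-1$ for general $v$, and Lemma~\ref{hyperplane}
applies.
\end{proof}

\section{Euler characteristics of $\Omega_X^p\otimes\sL^k$}\label{RR}

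In this section $X$ is a projective manifold and $\sL$ is a line bundle with
$\omega_X\simeq\sL^{-r}$. For a polynomial $\varphi$ in the variable $p$, put
\[
 \langle\varphi\rangle_k=\sum_{p=0}^n(-1)^p\,\varphi(p)\,
 \chi(X,\Omega_X^p\otimes\sL^k).
\]
The method below is the expansion of the $\chi_y$-genus at $y=-1$, as in
\cite{LW90} and \cite{Sal96}. We apply it with coefficients in $\sL$ and $\sL^2$,
and then eliminate the Chern numbers.

\begin{lemma}\label{moments}
Put $w=2p-n$. Then $\langle1\rangle_1=\langle1\rangle_2=e(X)$, and
\begin{align*}
 \langle w\rangle_2&=\langle2w\rangle_1,\\
 \langle w^2\rangle_2&=\langle4w^2+rw-n\rangle_1,\\
 \langle w^3\rangle_2&=\langle8w^3+6rw^2+(2r^2-6n)w-2rn\rangle_1.
\end{align*}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $T_X$, and let $h=c_1(\sL)$. Put
$a_i=h^i\cdot c_{n-i}(X)$, with $a_i=0$ for $i>n$. By the
Hirzebruch--Riemann--Roch theorem,
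\[
 \sum_p\chi(X,\Omega_X^p\otimes\sL^k)\,y^p
 =\int_Xe^{kh}\prod_i\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}.
\]
Set $y=-(1+t)/(1-t)$ and multiply by $(1-t)^n$. We get
\begin{align*}
 \sum_p(-1)^p\chi(X,\Omega_X^p\otimes\sL^k)(1+t)^p(1-t)^{n-p}
 &=\int_Xe^{kh}\prod_i\bigl(x_i-tx_i\coth(x_i/2)\bigr)\\
 &=\int_Xe^{-2kth}\prod_i\bigl(x_i+tx_i\coth(tx_i)\bigr).
\end{align*}
For the second equality, multiply $h$ and all the $x_i$ by $-2t$, and divide the
integral by $(-2t)^n$.

We expand both sides modulo $t^4$. On the left,
\[
 (1+t)^p(1-t)^{n-p}=1+wt+\frac{w^2-n}{2}\,t^2+\frac{w^3-(3n-2)w}{6}\,t^3+O(t^4).
\]
On the right, $tx\coth(tx)=1+t^2x^2/3+O(t^4)$. Using $x^2/(1+x)=x-x/(1+x)$, we find
\[
 \prod_i\bigl(x_i+tx_i\coth(tx_i)\bigr)
 =\sum_m\Bigl(c_m+\frac{t^2}{3}\,(c_1c_{m-1}-m\,c_m)\Bigr)+O(t^4).
\]
Since $c_1=rh$, the integral equals
\[
 a_0-2ka_1t+\Bigl(2k^2a_2+\frac{ra_1-na_0}{3}\Bigr)t^2
 -\frac{4k^3a_3+2k\bigl(ra_2-(n-1)a_1\bigr)}{3}\,t^3+O(t^4).
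\]
Comparing coefficients gives
\begin{align*}
 \langle1\rangle_k&=a_0, &
 \langle w^2\rangle_k&=4k^2a_2+\tfrac13(2ra_1+na_0),\\
 \langle w\rangle_k&=-2ka_1, &
 \langle w^3\rangle_k&=-8k^3a_3-4kra_2-2kna_1.
\end{align*}
All the assertions except the last follow at once. For the last, note that
\[
 \langle w^3\rangle_2-8\langle w^3\rangle_1=24ra_2+12na_1
 =2r\bigl(\langle w^2\rangle_2-\langle w^2\rangle_1\bigr)-6n\langle w\rangle_1,
\]
and substitute the formula for $\langle w^2\rangle_2$.
\end{proof}

We now take the two combinations in which the terms with $p<k$ drop out of the
brackets.

\begin{prop}\label{identities}
The following identities hold:
\begin{gather}
 n(n+1-r)\,e(X)=\bigl\langle4p(p-1)\bigr\rangle_2
 +\bigl\langle2p\,(4n+4-r-8p)\bigr\rangle_1,\label{I}\\
 \bigl\langle p(p-1)(2p+n-2-2r)\bigr\rangle_2=\bigl\langle p\,\psi(p)\bigr\rangle_1,
 \label{II}
\end{gather}
where $\psi(p)=(2p-n-1)(8p-n-4)+2(n-r)(p-1)$.
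\end{prop}

\begin{proof}
We have $4p(p-1)=(w+n)(w+n-2)$. By Lemma~\ref{moments},
\begin{align*}
 \langle4p(p-1)\rangle_2&=\bigl\langle4w^2+(4n+r-4)w+n^2-3n\bigr\rangle_1\\
 &=\bigl\langle16p^2-(8n+8-2r)p+n(n+1-r)\bigr\rangle_1.
\end{align*}
This is \eqref{I}.

Similarly, $4p(p-1)(2p+n-2-2r)=(w+n)(w+n-2)(w+2n-2-2r)$. By Lemma~\ref{moments},
applying $\langle\ \rangle_2$ to this cubic gives the same result as applying
$\langle\ \rangle_1$ to
\begin{multline*}
 8w^3+(16n-16-2r)w^2+\bigl(10n^2-26n+8-4r(n-1)\bigr)w\\
 +2n(n-1)(n-4)-2rn(n-2).
\end{multline*}
With $w=2p-n$, the latter polynomial becomes
\[
 4p\,\bigl(16p^2-(8n+2r+16)p+n^2+3n+2r+4\bigr)=4p\,\psi(p).
\]
This proves \eqref{II}.
\end{proof}

For example, on a cubic surface we have $r=1$, $e(X)=9$, $\chi(\Omega^1_X(1))=-4$,
$\chi(\Omega^2_X(1))=1$ and $\chi(\Omega^2_X(2))=4$. The two identities read
$36=32+24-20$ and $16=-8+24$.

\section{Proofs of the theorems}\label{proofs}

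We shall use two classical results. The first is the theorem of Kobayashi and
Ochiai \cite{KO73}. If $\sL$ is ample and $\omega_X\simeq\sL^{-r}$ with $r\geq n$,
then either $r=n+1$ and $(X,\sL)\simeq(\bP^n,\sO(1))$, or $r=n$ and
$(X,\sL)\simeq(Q_n,\sO(1))$.

The second is the cohomology of the two models. All the groups in \eqref{defect}
vanish on $\bP^n$ \cite{Bot57}. On $Q_n$ exactly one of them is non-zero, namely
$H^{n-p}(Q_n,\Omega^p(2p-n))\simeq\bC$ with $2p-n\in\{1,2\}$. See \cite{Sno86}
for $n\geq3$; for $n\leq2$ this is immediate.

\begin{proof}[Proof of Theorem~\ref{coindex}]
Since $e(X)=\langle1\rangle_1$, the difference $e(X)-h^0(X,\sL)$ is a signed sum
of the terms of \eqref{defect} with $k=1$. So \eqref{I} expresses
$n(n+1-r)\,h^0(X,\sL)$ as a linear combination of the terms of \eqref{defect}.

A term with $k=2$ has a coefficient of absolute value $4p(p-1)\leq4n^2$. For
$1\leq p\leq n$ we have $|4n+4-r-8p|\leq4n-4+r$. As $1\leq r\leq n+1$, a term with
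$k=1$ has a coefficient of absolute value at most
\[
 n(n+1-r)+2n(4n-4+r)=n(9n-7+r)\leq10n^2.
\]
This gives the inequality. If $\sL$ is globally generated, then
$h^0(X,\sL)\geq n+1$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of the two results just recalled, it suffices to derive a contradiction
from $b(X,\sL)\leq1$ and $r\leq n-1$. Put $\gamma=n+1-r\geq2$.

We have $h^0(X,\sL)\geq n+1$, so $e(X)=\langle1\rangle_1\geq n$. Thus the left
side of \eqref{I} is positive. It follows that exactly one group
$H^q(X,\Omega_X^p\otimes\sL^k)$ in \eqref{defect} is non-zero, that it has
dimension one, and that $p\geq k$. Put $\varepsilon=(-1)^{p+q}$.

Suppose that $k=2$. Then \eqref{II} gives $2p=2r+2-n\leq n$. By \eqref{I},
\[
 2n^2\leq n\gamma\,e(X)\leq4p(p-1)\leq n^2,
\]
which is impossible.

Suppose that $k=1$. Then \eqref{II} gives $\psi(p)=0$. Since $\psi(p)>0$ for
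$2p>n+1$, we have $2p\leq n+1$. Moreover $e(X)=h^0(X,\sL)+\varepsilon$, and
\eqref{I} reads
\[
 n\gamma\,e(X)=\varepsilon\,p\,(6n+6+2\gamma-16p).
\]
If $\varepsilon=-1$, the right side is at most $\frac{n+1}{2}(2n-2)<n^2$, whereas
the left side is at least $2n^2$. So $\varepsilon=1$ and $e(X)\geq n+2$. Then
\[
 2(n^2+n-1)\leq\gamma\bigl(n\,e(X)-2p\bigr)=p\,(6n+6-16p)\leq\tfrac{9}{16}(n+1)^2.
\]
This is false for $n\geq2$. If $n=1$, then $p=1$ and $p(6n+6-16p)=-4$, so it is
false in that case too.
\end{proof}

To characterize projective space alone, much less than global generation is
needed. This gives a statement on Bott vanishing that requires no embedding.

\begin{prop}\label{abstract}
Let $\sL$ be an ample line bundle on a projective manifold $X$, with
$H^0(X,\sL^2)\neq0$. Each of the following conditions implies that
$(X,\sL)\simeq(\bP^n,\sO(1))$.
\begin{enumerate}
\item $\omega_X$ is a power of $\sL$, and $b(X,\sL)=0$.
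\item $\rho(X)=1$; there is a covering family of rational curves of $\sL$-degree
one with $\cA^2(\cC_x)=0$ for general $x$; and
$H^q(X,\Omega^p_X\otimes\sL^k)=0$ for all $q>0$, $p\geq0$ and $k=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), write $\omega_X\simeq\sL^{-r}$, and suppose that $r\neq n+1$. Then
$h^0(X,\sL)=e(X)=0$ by \eqref{I}, so $\langle\ \rangle_1$ vanishes identically. By
Lemma~\ref{moments}, $\langle1\rangle_2=\langle p\rangle_2=0$. Hence
$h^0(X,\sL^2)=\langle1-p\rangle_2=0$, contrary to our assumption. So $r=n+1$.

Assume (2). We may suppose that $n\geq2$. If a non-zero linear form $\theta$
vanished on $\widehat\cC_x$, then $\theta\wedge T_xX^*$ would be a non-zero
subspace of $\cA^2(\cC_x)$. So $\cC_x$ is non-degenerate. Lemma~\ref{restrict} and
\eqref{up} now give $b(X,\sL)=0$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bott}]
Put $\sL=\sO_X(1)$. As in Section~\ref{lines}, $\Pic(X)=\bZ\sL$ and
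$\omega_X\simeq\sL^{-r}$, and $\cC_x$ is smooth of dimension $d=r-2$.

We first check that $\cA^3(\cC_x)=0$ in the three listed cases. Case (2) is
Lemma~\ref{hyperplane}. In case (1), apply Proposition~\ref{defective} to $\cC_x$
inside its linear span. Together with Corollary~\ref{degenerate}, it shows that
$\cC_x$ is non-degenerate and that $\cA^2(\cC_x)=0$. We conclude by \eqref{up}.
In case (3) we have $n\leq2d+2$. If $\cC_x$ were degenerate, its secant variety
would have dimension at most $2d$, and we have just seen that this forces
non-degeneracy. So $\cC_x$ is non-degenerate, and Corollary~\ref{half} applies.

Now assume that $\cA^3(\cC_x)=0$ and that the stated cohomology groups vanish. A
Fano manifold of Picard number one and dimension at most two is a projective space,
so we may assume that $n\geq3$. By Corollary~\ref{degenerate}, $\cC_x$ is
non-degenerate. By Lemma~\ref{restrict} and \eqref{up}, the only term of
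\eqref{defect} that can be non-zero is
\[
 g=h^0(X,\Omega_X^2\otimes\sL^2).
\]
In particular $e(X)=h^0(X,\sL)$, and Proposition~\ref{identities} becomes
\begin{equation}\label{final}
 n(n+1-r)\,h^0(X,\sL)=8g,\qquad(n+2-2r)\,g=0.
\end{equation}
If $g=0$, then $r=n+1$ and $X$ is a linear space.

Suppose that $g\neq0$. Then $n=2r-2=2d+2$, so $\dim\cA^2(\cC_x)\leq1$ by
Corollary~\ref{half}. By Lemma~\ref{restrict}(2), the global sections of
$\Omega_X^2\otimes\sL^2$ generate a subsheaf of rank one. Its saturation is a line
bundle $\sL^a$. Since $H^0(X,\Omega_X^2\otimes\sL)=0$, we have $a\leq0$, and so
$g=1$. The first equation in \eqref{final} now says that
$n^2\,h^0(X,\sL)=16$. This is impossible, because $n\geq3$ and
$h^0(X,\sL)\geq n+1$.
\end{proof}

In case (1) the proof shows that all terms of \eqref{defect} with $q=0$ vanish,
without any assumption on higher cohomology. Theorems~\ref{main} and
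\ref{coindex} then measure how badly Bott vanishing fails.

\begin{cor}
Let $X\subset\bP^N$ be a projective manifold of dimension $n$, Picard number one
and index $r$ that is covered by lines. Suppose that $\cC_x$ is irreducible and
$\dim\Sec(\cC_x)\leq2\dim\cC_x$ for general $x$. Then
\[
 \sum_{k=1}^2\ \sum_{p\geq0,\ q>0}h^q(X,\Omega_X^p(k))\ \geq\
 \frac{(n+1-r)\,h^0(X,\sO_X(1))}{10\,n}.
\]
The sum equals $0$ only for linear spaces, and equals $1$ only for hyperquadrics.
\qed
\end{cor}

\begin{rem}\label{limit}
The product $(\bP^a)^m$ in its Segre embedding has $\omega_X\simeq\sO_X(-a-1)$
and satisfies Bott vanishing. It carries non-zero sections of $\Omega_X^p(2)$ for
all $p\leq m$. The identities of Proposition~\ref{identities} hold for it, as they
make no use of the Picard number. The exceptional value $2r=n+2$ in
\eqref{final} corresponds to $m=2$, and we excluded it by using the
irreducibility of $\cC_x$ and the hypothesis $\rho(X)=1$. To remove the condition
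on $3$-forms from Theorem~\ref{bott} by this method, one would have to exclude in
the same way the numerical behavior of products with three or more factors.
\end{rem}

\end{document}
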